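\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\menu}{menu}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Val}{Val}

\begin{document}

\title{Faces in Multi-Dimensional Screening and Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahr and Niemeyer show that, when types are multi-dimensional, most exhaustive mechanisms are extreme points of the set of incentive-compatible mechanisms. We extend their theorem from extreme points to faces of every finite dimension: most jointly exhaustive $N$-tuples of mechanisms are the vertices of a face. We then use such faces to carry their rationalizability result from one buyer to any number of bidders. With at least two goods, every dominant-strategy auction is arbitrarily close to one that uniquely maximizes revenue for some \emph{independently} distributed bidders. For an anonymous auction, identically distributed bidders suffice to bring all optimal auctions close to it.

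\bigskip
\noindent\textbf{JEL Codes:} D44, D82

\noindent\textbf{Keywords:} Multi-Dimensional Types, Faces, Rationalizable Mechanisms, Multi-Good Auctions, Dominant Strategies
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A seller with one good and independent bidders needs only deterministic auctions, whatever the distributions of values may be \cite{Myerson}. Lahr and Niemeyer \cite{LN} (LN) explain why predictions of this kind are lost when a single agent has multi-dimensional private information. Their main theorem says that, among the incentive-compatible (IC) mechanisms that make enough feasibility constraints bind, most are extreme points. They deduce that any way of selling several goods to one buyer is close to the unique revenue maximizer for some distribution.

This paper strengthens both results. The first step concerns the geometry of the set of IC mechanisms. Take any number $N$ of mechanisms that have enough binding feasibility constraints in common. After an arbitrarily small perturbation, their convex hull is a face (Theorem~\ref{thm:faces}). The case $N=1$ is the genericity statement of LN. For larger $N$, the theorem says that no mixture of these mechanisms can be decomposed into anything but mixtures of the same mechanisms. A linear objective can therefore confine the principal to these mixtures and then value the $N$ mechanisms in any way at all.

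The second step uses this freedom in auctions. LN expect their findings to have implications for several agents but prove none. There is a reason to doubt that independent bidders could rationalize everything. In a dominant-strategy auction, each bidder chooses from a menu that depends on the rivals' reports. Under independence those reports say nothing about her values, so only the competition for supply can make her optimal menu depend on them. One might thus expect that an auction which leaves goods unsold cannot be optimal if its menus vary with the rivals' reports.

No such restriction survives small perturbations. For any number of bidders and at least two goods, the auctions that are uniquely optimal for independent bidders are dense among all dominant-strategy auctions (Theorem~\ref{thm:auctions}). The distributions are constructed directly and have bounded, almost everywhere positive densities. The requirement of two goods cannot be dropped.

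\subsection*{Structure of the Paper.}
Sections~\ref{sec:notation}--\ref{sec:exhaustive} set up the screening model. Section~\ref{sec:main} states the result on faces and Section~\ref{sec:auctions} the results on auctions. Section~\ref{sec:technical} presents the lemmas behind them. Section~\ref{sec:literature} discusses earlier work, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Notation and Mathematical Definitions}\label{sec:notation}

A convex subset $F$ of a convex set $X$ is a \textbf{face} if it contains every segment of $X$ whose relative interior it meets. It is \textbf{exposed} if it is the set of maximizers of a continuous linear functional. A property holds for \textbf{most} elements of a metric space if it holds on a dense $G_\delta$. We write $\one$ for the vector of ones, $1[\cdot]$ for an indicator, and $s_+=\max\{s,0\}$. Inequalities between vectors, and the minimum $\wedge$, are coordinatewise.

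We use two standard facts. If convex functions converge pointwise on an open convex set, their gradients converge almost everywhere \cite[Theorem 24.5]{Rockafellar}. And for a consistent finite system of linear equations and weak inequalities, the distance from any point to the solution set is at most a constant times the largest violation at that point (Hoffman's bound \cite{Hoffman}).

\section{Model and Preliminaries}\label{sec:model}

\subsection*{Mechanisms.}
The model is that of LN. Allocations lie in a $d$-dimensional polytope $A\subset\R^d$, and type $\theta$ derives utility $a\cdot\theta$ from $a$. The type space $\Theta$ consists of the unit vectors of a $d$-dimensional polyhedral cone, whose interior we call $\Omega$. Other normalizations of types, such as $\theta_d=-1$ when there are transfers, lead to the same results. A mechanism $x:\Theta\to A$ is \textbf{IC} if $x(\theta)\cdot\theta\ge x(\theta')\cdot\theta$ for all $\theta,\theta'$. We extend $x$ to be constant on rays and call $x(\theta)\cdot\theta$ its indirect utility. Let $\X$ be the set of IC mechanisms, identified when equal almost everywhere, with the $L^1$-norm.

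\subsection*{Menus.}
Let $\menu(x)$ be the essential range of $x$, let $\Theta^\circ$ be the polar cone of $\Theta$, and put $M(x)=\conv\menu(x)+\Theta^\circ$. The set $\X$ is convex and compact. The map $M$ is an affine homeomorphism from $\X$ onto the closed convex sets with recession cone $\Theta^\circ$ and extreme points in $A$, under Minkowski addition and the Hausdorff distance \cite[Lemma 3 and its proof]{LN}.

If the menu is finite, the \textbf{cell} of an item is the non-empty set of points of $\Omega$ at which it is strictly best. The closures of the cells form a polyhedral subdivision. Its faces of dimension $d-1$ and $d-2$ that meet $\Omega$ are \textbf{walls} and \textbf{ridges}. The cells of a sum of mechanisms are the non-empty intersections of cells of the summands. We use these terms also for IC maps with values outside $A$.

\section{Feasibility Constraints and Jointly Exhaustive Mechanisms}\label{sec:exhaustive}

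Write the facet inequalities of $A$ as $a\cdot n_H\le c_H$, where $H$ is the hyperplane on which equality holds. Following \cite[Section 7.2]{LN}, $H$ is \textbf{binding} for $x$ if it contains an extreme point of $M(x)$.

\begin{definition}
A tuple $(x_1,\ldots,x_N)\in\X^N$ is \textbf{jointly exhaustive} if the vectors $(c_H,n_H)$ of the constraints that are binding for $\frac1N\sum_\gamma x_\gamma$ span $\R^{d+1}$.
\end{definition}

For $N=1$, the condition says that the binding normals span $\R^d$ and the binding hyperplanes have no common point. This is LN's characterization of the non-constant \emph{exhaustive} mechanisms \cite[Lemma 2]{LN}. Their remaining exhaustive mechanisms are constant at a vertex of $A$ and are trivially extreme.

\begin{example}\label{ex:simplex}
Let $A$ be the simplex of lotteries over $d+1$ alternatives, and let $\Omega=\R^d$. A non-constant mechanism is exhaustive if and only if, for each alternative, some item in its menu gives that alternative probability zero. These mechanisms form a convex set, so every tuple of them is jointly exhaustive.
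\end{example}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:faces}
Suppose $d\ge3$, and let $N\ge1$. For most jointly exhaustive $N$-tuples, the convex hull is an $(N-1)$-dimensional face of $\X$. The tuples for which, in addition, this face is exposed and all menus are finite are dense among the jointly exhaustive tuples.
\end{theorem}

Setting $N=1$ gives the genericity assertion of \cite[Theorem 2]{LN} and the denseness of finite-menu extreme points in \cite[Corollary 2]{LN}. The restriction on $d$ is needed, since for $d=2$ extreme points have bounded menu size \cite[Theorem 1]{LN}.

For LN's theorem, the object that cannot be predicted is the optimal mechanism. Theorem~\ref{thm:faces} shows that the same is true of the whole solution set.

\begin{corollary}\label{cor:sets}
Suppose $d\ge3$. Every non-empty closed convex set of non-constant exhaustive mechanisms is a Hausdorff limit of exposed faces of $\X$ that are simplices.
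\end{corollary}

In Example~\ref{ex:simplex} with four or more alternatives, for instance, take any finite list of non-constant exhaustive mechanisms. After a small perturbation, some linear objective makes their mixtures optimal and nothing else.

\section{Application: Multi-Good Auctions}\label{sec:auctions}

There are $n\ge1$ bidders and one unit of each of $m$ goods. Bidder $i$ has additive values $\theta_i\in T=[0,1]^m$ and quasilinear utility. Let $\U$ be the set of continuous convex functions $U$ on $T$ with $U(0)=0$ and $0\le\nabla U\le\one$. A buyer with indirect utility $U$ receives $\nabla U(\theta)$ and pays
\[
p_U(\theta)=\theta\cdot\nabla U(\theta)-U(\theta).
\]

An \textbf{auction} is a measurable map $x=(x_1,\ldots,x_n)$ on $T^n$ such that, almost everywhere,
\[
\sum_i x_i(\theta)\le\one\qquad\text{and}\qquad x_i(\theta)=\nabla U_i(\theta_i\mid\theta_{-i})\ \text{ with }\ U_i(\cdot\mid\theta_{-i})\in\U .
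\]
These are the randomized mechanisms with non-negative payments that are dominant-strategy IC and individually rational at every profile of values \cite{Rochet}. Subsidies would only lower revenue. We identify auctions that agree almost everywhere and use the $L^1$-norm for Lebesgue measure.\footnote{Every auction has a version that meets all constraints at every profile. The averages $x^\eta$ in the proof of Lemma~\ref{lem:signal} do so and converge to $x$ almost everywhere. Take their pointwise limit, together with that of their payments, along an ultrafilter as $\eta\to0$.} An auction is \textbf{anonymous} if permuting the reports permutes the allocations in the same way.

An \textbf{independent prior} is a product $f(\theta)=\prod_i f_i(\theta_i)$ of bounded, almost everywhere positive densities on $T$. An auction is optimal for $f$ if it maximizes the expected sum of payments. The set of auctions is weakly compact in $L^2$, so an optimal auction exists.

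\begin{theorem}\label{thm:auctions}
Suppose $m\ge2$, and let $n\ge1$. For every auction $x$ and every $\varepsilon>0$, the following hold:
\begin{enumerate}
\item There is an independent prior for which the optimal auction is unique and lies within $\varepsilon$ of $x$.
\item If $x$ is anonymous, there is an independent prior with $f_1=\cdots=f_n$ for which every optimal auction lies within $\varepsilon$ of $x$.
\end{enumerate}
\end{theorem}

For $n=1$, part (1) is the denseness of strongly rationalizable mechanisms in \cite[Theorem 5]{LN}. For $m=1$, a deterministic auction is always optimal \cite{Myerson}, and $L^1$-limits of deterministic auctions are deterministic. Thus, for every number of bidders, the auctions that are uniquely optimal for an independent prior are dense if and only if there are at least two goods.

The same construction gives a statement about Bayesian incentive compatibility. There the natural objects are interim allocation rules.

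\begin{corollary}\label{cor:BIC}
Suppose $m\ge2$. For all $U_1,\ldots,U_n\in\U$ and $\varepsilon>0$, there is an independent prior with the following property. In every mechanism that maximizes revenue subject to Bayesian IC and interim individual rationality, the interim allocation rule of each bidder $i$ is within $\varepsilon$ of $\nabla U_i$ in $L^1(T)$.
\end{corollary}

\section{Technical Results}\label{sec:technical}

\subsection{Rigidity of Sums of Menus}
The \textbf{graph} of a finite menu joins two items if their cells share a wall. It is connected because $\Omega$ is convex. We call the menu \textbf{linked} if it has at least two items and its graph has no cut vertex. This plays the role of non-separation in LN.

Consider several finite menus, and form pairs of items within each of them. The menus are in \textbf{joint general position} if the differences of any two or three distinct pairs are linearly independent, except for three pairs that form a triangle in one menu. For $d\ge3$, this is an open and dense condition, because differences along the edges of a forest can be prescribed freely. It is preserved when each menu is separately translated and scaled.

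\begin{lemma}\label{lem:rigid}
Let $d\ge3$. Let $y_1,\ldots,y_N$ be IC maps with indirect utilities $U_1,\ldots,U_N$ and linked menus in joint general position. Every continuous function on $\Omega$ that is linear on each cell of $\sum_\gamma y_\gamma$ has a unique representation $\sum_\gamma\lambda_\gamma U_\gamma(\theta)+t\cdot\theta$. It is convex if and only if $\lambda\ge0$.
\end{lemma}

A small perturbation makes any finite menu linked, since the vectors $u_l$ below may be arbitrarily short.

\begin{lemma}\label{lem:link}
Let $y$ be an IC map with a finite menu, and let $z(\theta)=\sum_l u_l\,1[u_l\cdot\theta>0]$ for finitely many non-zero vectors $u_l$. Suppose that $\Omega\cap\bigcup_l u_l^\perp$ is non-empty, is connected, and meets the relative interior of every wall of $y$. Then the menu of $y+z$ is linked, and it remains so when its items are moved slightly.
\end{lemma}

These two lemmas handle the incentive constraints in Theorem~\ref{thm:faces}. The rest of its proof keeps the same feasibility constraints binding, on the same types, in all $N$ mechanisms.

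\subsection{Confining a Seller to Given Menus}
From now on $m\ge2$. For rational numbers $0<\rho<\frac12<r<1$, put
\[
Q=[0,r]^m,\quad B=[\rho,r]^m,\quad Z=[0,\rho]^m,\quad \Sigma=\{\theta\in Q:\textstyle\max_k\theta_k=r\}.
\]
Let $\pi:Q\to B$ raise every coordinate below $\rho$ to $\rho$. Let $\U_B$ be the set of functions $V\circ\pi$ on $Q$, where $V$ is continuous and convex on $B$ with $V(\rho\one)=0$ and $0\le\nabla V\le\one$. These functions are convex and vanish on $Z$.

\begin{definition}
A \textbf{frame} is a finite family $(W_\gamma)_{\gamma\in\Gamma}$ in $\U_B$ together with a subdivision $\Pc$ of $Q$ into polytopes (cells) on which all $W_\gamma$ are affine, such that:
\begin{enumerate}
\item[(F1)] $Z$ is a cell, and each cell lies on one side of each hyperplane $\{\theta_k=\rho\}$. The hyperplane spanned by a facet of a cell either misses the origin or is of the form $\{\theta_k=0\}$.
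\item[(F2)] On some cell, $\partial_1W_\gamma=1$ and $\partial_kW_\gamma>0$ for all $\gamma$ and $k$.
\item[(F3)] The restrictions of the $W_\gamma$ to $\Sigma$ are linearly independent.
\item[(F4)] Call $(P,k)$ \textbf{idle} if $\partial_kW_\gamma=0$ on the cell $P$ for all $\gamma$. If $\phi$ is convex on $Q$, is affine on cells, vanishes on $Z$, and has $\partial_k\phi=0$ on $P$ whenever $(P,k)$ is idle, then $\phi$ is a non-negative combination of the $W_\gamma$.
\end{enumerate}
\end{definition}

Condition (F4) is the face property. The next lemma is the form of Theorem~\ref{thm:faces} that we need for auctions.

\begin{lemma}\label{lem:frames}
Every finite family in $\U_B$ is a uniform limit of frames with the same index set.
\end{lemma}

Departures from a frame can be penalized at a linear rate. Call a signed measure on $Q$ \textbf{regular} if it is the sum of a measure with bounded density and of measures with bounded surface densities on finitely many hyperplanes that miss the origin.

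\begin{lemma}\label{lem:penalty}
For every frame there are a regular measure $\sigma$ and a constant $C$ such that $J(U)=\int U\,d\sigma$ has two properties. First, $J(W_\gamma)=0$ for all $\gamma$. Second, for every $U\in\U$ there is a non-negative combination $W$ of the $W_\gamma$ with
\[
\int_Q|U-W|+\int_\Sigma|U-W|+\sum_k\int_Q(\partial_kW-\partial_kU)_+\le C\,J(U).
\]
\end{lemma}

Such penalties can be built into a distribution. Let $\psi(s)=0$ for $s\le r$ and $\psi(s)=s-(1-s)/m$ for $s>r$. On $(r,1]$, this virtual value is strictly increasing and exceeds $\frac14$. For bounded functions $g$ on $Q$ and $\nu$ on $\Sigma$, define
\[
\Lambda_{g,\nu}(U)=\int_Q p_U\,g-\int_\Sigma U\nu .
\]

\begin{lemma}\label{lem:priors}
\textup{(a)} If $g$ and $\nu$ are bounded and positive, then $g$ extends to a bounded, almost everywhere positive function $f$ on $T$ with $\int_{T\setminus Q}f=\int_\Sigma\nu$ and
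\[
\int_T p_U f=\int_T\sum_k\psi(\theta_k)\,\partial_kU\,f+\Lambda_{g,\nu}(U)\qquad\text{for all }U\in\U.
\]
\textup{(b)} For every regular $\sigma$, there are bounded $g,\nu$ with $\Lambda_{g,\nu}(U)=-\int U\,d\sigma$ for all $U\in\U$. For Lebesgue measure on $Z$, one can take
\[
g^0(\theta)=\frac{\min\{1,(\rho/\|\theta\|_\infty)^{m+1}\}}{m+1},\qquad \nu^0=\frac{r\,(\rho/r)^{m+1}}{m+1}.
\]
\end{lemma}

\subsection{Reduction to a Linear Program}
Give each bidder a frame $(W_{i\gamma})_{\gamma\in\Gamma_i}$. A \textbf{plan} is a tuple of measurable maps $\lambda_i:Q^{n-1}\to\R_+^{\Gamma_i}$ such that
\begin{equation}\label{eq:supply}
\sum_i\sum_\gamma\lambda_{i\gamma}(\theta_{-i})\nabla W_{i\gamma}(\theta_i)\le\one\qquad\text{for a.e. }\theta\in Q^n .
\end{equation}
By (F2), $\sum_\gamma\lambda_{i\gamma}\le1$. A plan defines an auction $x^\lambda$ through
\[
U_i(\theta_i\mid\theta_{-i})=
\begin{cases}
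\sum_\gamma\lambda_{i\gamma}(\theta_{-i})W_{i\gamma}(\theta_i\wedge r\one)+\sum_k(\theta_{ik}-r)_+&\text{if }\theta_{-i}\in Q^{n-1},\\[2pt]
\sum_k\bigl(\theta_{ik}-\max\{r,\max_{j\ne i}\theta_{jk}\}\bigr)_+&\text{otherwise.}
\end{cases}
\]
The first expression is convex because, with $W=\sum_\gamma\lambda_{i\gamma}W_{i\gamma}$, it equals $\min_{y\in Q}\{W(y)+\sum_k(\theta_{ik}-y_k)_+\}$. Supply is respected on $Q^n$ by \eqref{eq:supply}. If exactly one type is outside $Q$, the other bidders receive nothing. If several are, the goods are sold in separate second-price auctions with reserve $r$. In all cases, a good that somebody values above $r$ goes to the bidder who values it most.

For weights $g_i$ on $Q$ and values $v_i\in\R^{\Gamma_i}$, consider the program
\begin{equation}\label{eq:LP}\tag{LP}
\max_{\text{plans }\lambda}\ \Val(\lambda)=\sum_i\int_{Q^{n-1}}v_i\cdot\lambda_i(\theta_{-i})\prod_{j\ne i}g_j(\theta_j)\,d\theta_{-i}.
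\end{equation}

\begin{lemma}\label{lem:reduction}
Fix frames and arbitrary values $v_i^0$. There are weights $g_i$ arbitrarily close to $g^0$ in the sup-norm, values $v_i$ arbitrarily close to $v_i^0$, and an independent prior whose optimal auctions are exactly the $x^\lambda$ for which $\lambda$ solves \eqref{eq:LP}. One can arrange that this solution is unique. If all bidders have the same frame and values, one can instead arrange that $f_1=\cdots=f_n$.
\end{lemma}

\subsection{Making Menus Depend on Rivals' Reports}

\begin{lemma}\label{lem:signal}
For every auction $x$ and $\varepsilon>0$, there are $\rho$, $r$, frames, and values $v_i^0$ with the following property. In \eqref{eq:LP} with these values and weights $g^0$, every plan $\lambda$ whose value is sufficiently close to the maximum satisfies $\|x^\lambda-x\|_1<\varepsilon$. If $x$ is anonymous, all bidders can be given the same frame and values.
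\end{lemma}

The idea is as follows. Every menu in a bidder's frame gives her at least a small quantity of the goods, chosen so that the sum of these quantities over a group of bidders reveals their approximate types. The supply left to bidder $i$ thus encodes $\theta_{-i}$. For each possible remainder $a$, her frame contains a menu that imitates the desired one but gives $a$ to a small set of high types. The seller's value for this menu is increasing and strictly concave in $a$. He therefore offers the menu that just uses up the remaining supply, and this is the desired one. Supply is scarce only on a small set of profiles, but through (F4) that scarcity determines the entire menu.

\section{Related Literature}\label{sec:literature}

The closest work is LN, which builds on the study of extreme points in the multi-good monopoly problem by Manelli and Vincent \cite{MV}. We take from LN the model, the notion of exhaustiveness, and the idea of perturbing a menu into general position after removing separating items. Their rationalizing distributions come from a variant of Straszewicz's theorem. That argument varies the distribution over a convex set, and product distributions do not form one.

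Lemma~\ref{lem:rigid} follows the classical method of propagating the ratio of edge lengths across triangles \cite{Shephard,Smilansky}. Padrol and Poullot \cite{PP} prove that the deformation cone of a sum of polytopes in ``parallelogramic position'' is the product of the deformation cones of the summands. Together with the indecomposability of simplicial polytopes, this gives Lemma~\ref{lem:rigid} for $\Omega=\R^d$. For $N=1$, the lemma corresponds to \cite[Lemma 6]{LN}. Theorem~\ref{thm:faces} additionally deals with restricted type spaces and with feasibility constraints shared by several mechanisms.

Lemma~\ref{lem:priors} reverses a familiar technique: integrating incentive constraints along rays \cite{Armstrong} or along more general paths and flows \cite{HH,CDW,DDT}. Recent papers solve multi-good auction problems for particular distributions \cite{OM,Yin,LLW}. Among them, Liu, Liu, and Wang \cite{LLW} are nearest in method. To prove computational hardness, they design finitely supported priors that force optimal dominant-strategy auctions to use a two-parameter family of menus. Their argument uses a linear stability bound, and the quantities taken by rivals determine the supply available to a bidder. Both ingredients have counterparts in Lemmas~\ref{lem:penalty}, \ref{lem:reduction}, and~\ref{lem:signal}. Our question is which auctions can be optimal, and it requires arbitrary families of menus on a continuum of types.

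\section{Conclusion}\label{sec:conclusion}

With multi-dimensional types, faces of every finite dimension are as abundant as extreme points. As a consequence, revenue maximization with independent bidders places no restriction on dominant-strategy auctions that is robust to small perturbations.

Our densities are in general discontinuous, and they correlate each bidder's values across goods. We do not know which auctions can be approximated when values are independent across goods as well. We also do not claim exact uniqueness in Theorem~\ref{thm:auctions}(2) or in Corollary~\ref{cor:BIC}.

\appendix
\section{Proofs}

The lemmas are proved in Appendix~\ref{app:lemmas}, independently of the theorems. The letter $C$ denotes constants that may change from line to line.

\subsection{Proofs for Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Fix a jointly exhaustive tuple $(x_\gamma)$. A bar denotes the average over $\gamma$. Each of the first three steps changes the tuple by an arbitrarily small amount.

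\emph{Step 1: Finite menus with common cells.} For each $H$ binding for $\bar x$, choose $\bar a\in H\cap\ext M(\bar x)$. It is the average of extreme points $a_\gamma$ of the sets $M(x_\gamma)$. Choose a fine finite net in $\ext M(x_\gamma)$ that contains all these $a_\gamma$, and let $y_\gamma$ be the mechanism with this menu. Then $y_\gamma$ is close to $x_\gamma$. Since $\bar a\in M(\bar y)\subseteq M(\bar x)$, the point $\bar a$ is extreme in $M(\bar y)$. Hence $(y_\gamma)$ is jointly exhaustive.

Replace $y_\gamma$ by $(1-\eta)y_\gamma+\eta\bar y$ for a small $\eta>0$. The average is unchanged, and every $y_\gamma$ now has the same cells as $\bar y$. On each cell, $y_\gamma$ lies on a facet hyperplane $H$ if and only if $\bar y$ does.

\emph{Step 2: Linked menus.} The mechanism $\bar y$ is non-constant, so it has a wall. Fix $\theta^\circ\in\Omega$. For each wall, take a hyperplane through $0$, $\theta^\circ$, and a relative interior point of the wall, which is possible as $d\ge3$. Let $z$ be the corresponding map from Lemma~\ref{lem:link}, and let $\Pc$ be the set of cells of $\bar y+z$. Consider the system in $(s,t)\in\R\times\R^d$
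\begin{equation}\label{eq:local}
sc_H+(t+z(P))\cdot n_H\le0\qquad\text{for all }P\in\Pc\text{ and }H\ni\bar y(P).
\end{equation}
A large multiple of $(-1,a^\circ)$ solves it if $a^\circ$ is interior to $A$. Its coefficient vectors span $\R^{d+1}$, so its solution set has a vertex $(s,t)$. Put
\[
y'_\gamma=(1+\eta s)y_\gamma+\eta(t+z).
\]
If $\bar y(P)\in H$, then $y'_\gamma(P)\cdot n_H-c_H$ is $\eta$ times the left side of \eqref{eq:local}. All other constraints remain slack for small $\eta$. Thus $y'_\gamma\in\X$, its cells are $\Pc$, and its menu is linked by Lemma~\ref{lem:link}. The smallest face $F_P^0$ of $A$ containing $y'_\gamma(P)$ does not depend on $\gamma$. Because $(s,t)$ is a vertex, the vectors $(c_H,n_H)$ with $H\supseteq F_P^0$ for some $P$ span $\R^{d+1}$.

\emph{Step 3: Joint general position.} For a non-empty face $F$ of $A$, let $\mathcal C(F)=\cone\{(c_H,n_H):H\supseteq F\}$. This is a linear copy of the normal cone of $A$ at $F$. Hence $\prod_P\mathcal C(F_P^0)$ is a pointed polyhedral cone, and its faces are the products $\prod_P\mathcal C(F_P)$ with $F_P\supseteq F_P^0$. Summation over $P$ maps it onto a full-dimensional subset of $\R^{d+1}$. Choose a minimal face $\prod_P\mathcal C(F_P)$ whose image is full-dimensional. Summation is injective on its span. Otherwise every point of this face could be moved along the kernel to a proper subface, and one of the finitely many proper subfaces would have a full-dimensional image.

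We can therefore write each $\aff F_P$ as an intersection of facet hyperplanes so that the resulting vectors $(c_H,n_H)$, listed over all $P$, form a basis of $\R^{d+1}$. Call these $d+1$ pairs $(P,H)$ \emph{basic}.

Move each item $y'_\gamma(P)$ slightly, to a point $a_{\gamma P}$ in the relative interior of $F_P$. Then choose points $a'_{\gamma P}\in\R^d$, much closer to $a_{\gamma P}$, that form menus in joint general position. For each $\gamma$, consider the square system
\[
(s_\gamma a'_{\gamma P}+t_\gamma)\cdot n_H=c_H\qquad\text{for all basic }(P,H).
\]
With $a$ in place of $a'$, it is invertible and has the solution $(1,0)$. So it has a solution $(s_\gamma,t_\gamma)$ near $(1,0)$, and the points $s_\gamma a'_{\gamma P}+t_\gamma$ lie in $F_P$. Let $\tilde y_\gamma\in\X$ have these points as its menu. The menus are linked and in joint general position. Each $P\in\Pc$ contains a non-empty open set $O_P$ of types who choose the item indexed by $P$ from all of them. In particular, $(\tilde y_\gamma)$ is jointly exhaustive.

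\emph{Step 4: The exposed face.} Let $P'$ range over the cells of $\sum_\gamma\tilde y_\gamma$. With integrals taken over types in $\Theta$, define
\begin{align*}
I(x)={}&\sum_{P'}\int_{P'}\int_{P'}(x(\theta)-x(\theta'))\cdot(\theta-\theta')\,d\theta\,d\theta'\\
&+\sum_{(P,H)\text{ basic}}\int_{O_P}(c_H-x(\theta)\cdot n_H)\,d\theta .
\end{align*}
This functional is continuous and affine, its integrands are non-negative on $\X$, and $I(\tilde y_\gamma)=0$. Suppose $x\in\X$ and $I(x)=0$. The first integrand is the sum of the slacks in two IC constraints. Hence the indirect utility of $x$ is linear on each $P'$, and Lemma~\ref{lem:rigid} gives $x=\sum_\gamma\lambda_\gamma\tilde y_\gamma+t$ with $\lambda\ge0$. The second sum then gives $(\sum_\gamma\lambda_\gamma-1)c_H+t\cdot n_H=0$ for all basic pairs, so $\sum_\gamma\lambda_\gamma=1$ and $t=0$. Thus $\conv\{\tilde y_\gamma\}$ is the set of minimizers of $I$. It has dimension $N-1$ by the uniqueness in Lemma~\ref{lem:rigid}. This proves denseness.

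\emph{Step 5: Genericity.} The convex hull $F$ of a tuple fails to be a face if and only if, for some integer $j\ge1$, there are $x',x''\in\X$ with midpoint in $F$ and with $x'$ at distance at least $1/j$ from $F$. For each $j$, these tuples form a closed set because $\X$ is compact. The affinely dependent tuples also form a closed set. The remaining tuples therefore form a $G_\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Take a fine finite net in the given set. Its average belongs to the set, so the net is jointly exhaustive. Its convex hull is close to the set. Apply Theorem~\ref{thm:faces}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:auctions}}

\begin{proof}[Proof of Theorem~\ref{thm:auctions}]
Take frames and values $v^0$ from Lemma~\ref{lem:signal}, and apply Lemma~\ref{lem:reduction}. Plans are uniformly bounded. Hence, as $(g,v)$ approaches $(g^0,v^0)$, the objective of \eqref{eq:LP} converges uniformly over plans. For $(g,v)$ close enough, every solution $\lambda$ is then nearly optimal for $(g^0,v^0)$, and so $\|x^\lambda-x\|_1<\varepsilon$. The two alternatives in Lemma~\ref{lem:reduction} give the two parts.
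\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BIC}]
Optimal interim utilities $\bar U_i$ belong to $\U$, since a positive $\bar U_i(0)$ could be collected as a fee. The set $\U$ is compact in the sup-norm, and $U\mapsto\nabla U$ is continuous into $L^1$. It therefore suffices to make $\int_T|\bar U_i-U_i|$ small. After replacing $U_i$ by $(U_i-2m\rho')_+$ for a small $\rho'$, we may assume that $U_i=0$ on $[0,2\rho']^m$.

Fix a small $\eta$, and take $\rho\le\eta\rho'$ and $r\ge1-\eta$. By Lemma~\ref{lem:frames}, choose one-element frames $W_i$ within $\eta\rho'$ of $U_i\circ\pi$. By convexity, $\nabla W_i\le\eta\one$ on $Z'=[0,\rho']^m$. Hence $\lambda_i=(1+n\eta)^{-1}1[\theta_j\in Z'\text{ for all }j\ne i]$ is a plan. Use the prior \eqref{eq:prior} below with $v_i=1$ and $\alpha_i=0$. As $\kappa\to0$, the masses $\int f_i$ tend to a common positive limit. By the formulas for $g^0$ and $\nu^0$, the limiting probability of $T\setminus Z'$ is at most $m\rho/\rho'\le m\eta$.

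Identity \eqref{eq:revenue} holds for Bayesian mechanisms with $\bar U_i$ in place of $U_i(\cdot\mid\theta_{-i})$. An optimal one earns at least as much as $x^\lambda$, so
\[
\sum_i\omega_i'\bigl(\ell_i(\bar U_i)-J_i(\bar U_i)/\kappa\bigr)\ge n-C_0\eta-o(1),
\]
where $\omega_i'=\prod_{j\ne i}\int f_j$ is rescaled to tend to $1$ and $C_0$ depends only on $m,n$. Since $\ell_i$ is bounded on $\U$, it follows that $J_i(\bar U_i)\to0$. Let $s_iW_i$ be the function that Lemma~\ref{lem:penalty} assigns to $\bar U_i$. Then $\int_Q|\bar U_i-s_iW_i|\to0$ and $\ell_i(\bar U_i)=s_i+o(1)$, while $s_i\le1+o(1)$ by (F2). The display gives $s_i\ge1-C_0\eta-o(1)$ for each $i$. These estimates are uniform over optimal mechanisms. Take $\eta$ and then $\kappa$ small.
\end{proof}

\subsection{Proofs for Section~\ref{sec:technical}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $\phi$ be such a function, and put $y=\sum_\gamma y_\gamma$. By joint general position, exactly one menu changes its best item across a wall of $y$, say from $a$ to $a'$. By continuity, $\nabla\phi$ jumps there by $\mu(a'-a)$ for a scalar $\mu$ attached to the wall.

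Along a ridge of $y$, the differences of tied best items span a plane. By joint general position, there are only two possibilities. In both we use that the jumps of $\nabla\phi$ around the ridge sum to zero.
\begin{itemize}
\item Two walls of different menus cross. The two differences are independent, so $\mu$ agrees on opposite walls of $y$.
\item Three items of one menu are tied. Up to scale, the only linear relation among their cyclic differences is that they sum to zero. So $\mu$ agrees on all three walls.
\end{itemize}
The walls of $y$ that subdivide a wall of $y_\gamma$ are connected through ridges of the first kind. Thus $\mu$ is a function on the edges of the graph of $y_\gamma$, and it takes a single value on the three edges around any ridge of $y_\gamma$.

Fix an item $a$ of $y_\gamma$ and a number $s$. Count $+1$ for leaving the cell of $a$ through a wall with $\mu=s$, count $-1$ for entering it through such a wall, and count $0$ for all other crossings. The count around each ridge of $y_\gamma$ is zero. It is then zero along every cycle of the graph. To see this, represent the cycle by a generic closed polygon in $\Omega$ and contract it linearly to a generic point of $\Omega$. The contraction avoids faces of dimension $d-3$ or less, and passing a ridge changes the count by the count around that ridge.

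Suppose $a$ has neighbors $a',a''$ with $\mu(aa')=s\ne\mu(aa'')$. Since $a$ is not a cut vertex, some path joins $a'$ to $a''$ and avoids $a$. This gives a cycle with count $1$, a contradiction. So $\mu$ is constant on the edges at each item, and hence equals a constant $\lambda_\gamma$ on the whole graph. The gradient of $\phi-\sum_\gamma\lambda_\gamma U_\gamma$ has no jumps, so this function is linear. Finally, $\lambda_\gamma$ can be read off from the jump across a wall of $y_\gamma$, and convexity forces it to be non-negative. Conversely, $\lambda\ge0$ clearly gives a convex function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Call two edges of a graph equivalent if they are equal or lie on a common simple cycle. This is an equivalence relation, whose classes are the blocks of the graph. A connected graph with one block has no cut vertex.

The walls of $y+z$ around a ridge form a simple cycle, so they are equivalent. Each wall of $y+z$ is a piece of a wall of $y$ or of a hyperplane $u_l^\perp$. The pieces of any one of these are connected through ridges and hence equivalent. If $u_l^\perp$ meets, inside $\Omega$, another such hyperplane or the relative interior of a wall of $y$, then the two share a piece or a ridge. By hypothesis, therefore, all walls are equivalent. There is at least one, so the menu is linked.

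At a relative interior point of a wall, exactly two items are best. Small movements of the items thus destroy no cell and no edge. Additional edges create no cut vertex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
We work on $B$ and compose with $\pi$ at the end. An affine function $a\cdot\theta-p$ is an item $(a,p)$ for the cone over $B\times\{-1\}$. So Lemmas~\ref{lem:rigid} and~\ref{lem:link} apply with $d=m+1$.

Treat each member $V$ of the family as follows, for a small $\eta>0$. Take the tangent planes of $(1-3\eta)V-\eta$ at a fine finite net of interior points of differentiability, and add the null item $(0,0)$. Next add an item with allocation $(1,1-\eta,\ldots,1-\eta)$, priced to be best at $r\one$ by a very small margin. Its allocation exceeds all others, so it raises utility by at most that margin. Discard items that are nowhere strictly best. For each wall, choose a relative interior point $q$ and add a very small multiple of $\sum_k(\theta_k-q_k)_+$ to the utility function. The hyperplanes $\{\theta_k=q_k\}$ have a connected union in the interior of $B$, because $m\ge2$. By Lemma~\ref{lem:link}, the resulting menu is linked.

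Its utility function is close to $V$ and is not affine on $B\cap\{\theta_1=r\}$. The null item is strictly best at $\rho\one$. The item $(a^*,p^*)$ that is strictly best at $r\one$ has the largest allocation of each good, and $a_1^*>a_k^*>0$ for $k\ne1$. Now perturb the non-null items slightly, raising all allocation coordinates and raising $a_1^*$ by the most. Do this so that all coordinates of the non-null items of all menus are algebraically independent over $\mathbb Q$. The menus are then in joint general position. Divide each menu by its own $a_1^*$, which is close to $1$. Composing with $\pi$ gives functions $W_\gamma\in\U_B$ that are close to the given family.

For each set $I$ of goods, consider the box in $Q$ where $\theta_k\le\rho$ for $k\in I$ and $\theta_k\ge\rho$ for $k\notin I$. Subdivide it according to which items are best at $\pi(\theta)$. This defines $\Pc$. A facet of a cell lies either in a hyperplane $\{\theta_k=s\}$ with $s\in\{0,\rho,r\}$, or in a hyperplane
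\[
\sum_{k\notin I}(a_k-a_k')\theta_k=p-p'-\rho\sum_{k\in I}(a_k-a_k')
\]
for two items of one menu. The right side is non-zero by algebraic independence, which gives (F1). The cell at $r\one$ gives (F2). On $B\cap\{\theta_1=r\}$, each $W_\gamma$ has a kink along some hyperplane of that facet. By algebraic independence, no other member of the family has a kink along the same hyperplane, which gives (F3).

Let $\phi$ be as in (F4). The pair $(P,k)$ is idle whenever $P\subseteq\{\theta_k\le\rho\}$, so $\phi=\phi\circ\pi$. By Lemma~\ref{lem:rigid}, $\phi-\sum_\gamma\lambda_\gamma W_\gamma$ is affine on $B$ for some $\lambda\ge0$. The cell of $B$ at $\rho\one$ is idle for every good, and $\phi(\rho\one)=0$. So this affine function vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
For each cell $P$, fix a smooth probability density $\omega_P$ with compact support in the interior of $P$. For $U\in\U$, define the averaged tangent plane
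\[
L_P(\theta)=\int\bigl[U(\theta')+\nabla U(\theta')\cdot(\theta-\theta')\bigr]\omega_P(\theta')\,d\theta' .
\]
Then $L_P\le U$ on $Q$. Integration by parts shows that the coefficients of $L_P$ are integrals of $U$ against smooth functions. Let $\partial'P$ be the union of the facets of $P$ that lie in no hyperplane $\{\theta_k=0\}$, and put
\[
J(U)=\sum_P\Bigl[\int_P(U-L_P)+\int_{\partial'P}(U-L_P)\Bigr]+\sum_{(P,k)\text{ idle}}\partial_kL_P+\int_ZU .
\]
By (F1), $J$ is given by a regular measure. Each term is non-negative on $\U$ and vanishes at every $W_\gamma$.

Consider the following linear conditions on a family $(\tilde L_P)$ of affine functions:
\begin{itemize}
\item if $P\cap P'$ has dimension $m-1$, then $\tilde L_P=\tilde L_{P'}$ on $P\cap P'$ and $\int_P(\tilde L_P-\tilde L_{P'})\ge0$;
\item $\partial_k\tilde L_P=0$ for all idle $(P,k)$, and $\tilde L_Z=0$.
\end{itemize}
A solution defines a continuous function that is convex across every facet and hence convex. By (F4), it is a non-negative combination of the $W_\gamma$. The family $(L_P)$ violates each condition by at most $CJ(U)$. This is immediate for idle pairs, and otherwise follows from
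\begin{gather*}
|L_P-L_{P'}|\le(U-L_P)+(U-L_{P'}),\qquad L_{P'}-L_P\le U-L_P,\\
|L_Z|\le(U-L_Z)+U .
\end{gather*}
By Hoffman's bound, there is a non-negative combination $W$ whose coefficients on each cell $P$ are within $CJ(U)$ of those of $L_P$. This bounds the first two integrals in the statement.

For the third, fix $P$ and $k$. If $P\subseteq\{\theta_k\le\rho\}$, then $\partial_kW=0\le\partial_kU$ on $P$. Otherwise, almost every maximal segment of $P$ parallel to the $k$-th axis has both endpoints in $\partial'P$. The variation of a non-negative convex function on a segment is at most the sum of its values at the endpoints. Hence
\[
\int_P|\partial_k(U-L_P)|\le\int_{\partial'P}(U-L_P)\le J(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priors}]
(a) Put $b(s)=s-\psi(s)$. Let $\chi:(0,1)\to\R$ be the increasing bijection with $\chi'=1/b$ and $\chi(r)=0$. For $\zeta\in\Sigma$ with positive coordinates and $u>0$, define $\theta$ by $\chi(\theta_k)=\chi(\zeta_k)+u$ for all $k$. This parametrizes $T\setminus Q$ up to a null set, with $u=\max_k\chi(\theta_k)$. On $T\setminus Q$, let $f$ be the density of the image of $e^{-u}\nu(\zeta)\,du\,d\zeta$, namely
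\[
f(\theta)=\frac{\nu(\zeta)}{r}\,e^{-u}\prod_k\frac{b(\zeta_k)}{b(\theta_k)} .
\]
If $\theta_k\le r$, the $k$-th factor is at most $1$. Otherwise $b(\theta_k)=\frac{1-r}{m}e^{-\chi(\theta_k)/m}$, and the factor is at most $\frac{m}{1-r}e^{u/m}$. So $f$ is bounded and almost everywhere positive. Since $d\theta_k/du=b(\theta_k)$, along almost every path we have
\[
p_U=\sum_k\psi(\theta_k)\partial_kU+\frac{dU}{du}-U,\qquad\int_0^\infty e^{-u}\Bigl(\frac{dU}{du}-U\Bigr)du=-U(\zeta).
\]
Integrating against $\nu(\zeta)\,d\zeta$ proves the claim.

(b) Write $\theta=s\zeta$ with $\zeta\in\Sigma$ and $s\in(0,1]$, so that $d\theta=rs^{m-1}\,ds\,d\zeta$. A regular measure has the form $\sigma_\zeta(ds)\,d\zeta$. Here $\sigma_\zeta$ is the sum of a measure with density bounded by $Cs^{m-1}$ and of boundedly many atoms. Because the hyperplanes miss the origin, the atoms have bounded masses and are bounded away from $s=0$. Therefore
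\[
g(s\zeta)=\frac{1}{rs^{m+1}}\int_{(0,s]}s'\,\sigma_\zeta(ds'),\qquad\nu(\zeta)=\int_{(0,1]}s'\,\sigma_\zeta(ds')
\]
are bounded. Along almost every ray, $\frac{d}{ds}\bigl(U(s\zeta)/s\bigr)=p_U(s\zeta)/s^2$. By Fubini's theorem,
\[
\int_Qp_U\,g=\int_\Sigma\int_{(0,1]}\bigl(s'U(\zeta)-U(s'\zeta)\bigr)\,\sigma_\zeta(ds')\,d\zeta=\int_\Sigma U\nu-\int U\,d\sigma .
\]
Lebesgue measure on $Z$ has $\sigma_\zeta(ds)=rs^{m-1}1[s\le\rho/r]\,ds$, which gives $g^0$ and $\nu^0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
\emph{Step 1: The prior.} Let $\Pc_i$ be the cells of bidder $i$'s frame, and let $J_i$ and $\omega_P$ be as in the proof of Lemma~\ref{lem:penalty}. By Lemma~\ref{lem:priors}(b), there are bounded $g_i^J,\nu_i^J$ with $\Lambda_{g_i^J,\nu_i^J}=-J_i$. Let $\alpha_i\in\R^{\Pc_i}$ and $v_i\in\R^{\Gamma_i}$ be parameters within distance $1$ of $0$ and $v_i^0$, and put $\omega_i=\sum_P\alpha_{iP}\omega_P$. By (F3), there is a function $h_i$ on $\Sigma$, bounded uniformly in the parameters, such that
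\[
\ell_i(U)=\int_Qp_U\,\omega_i+\int_\Sigma Uh_i\qquad\text{satisfies}\qquad\ell_i(W_{i\gamma})=v_{i\gamma}\ \text{ for all }\gamma .
\]
Integration by parts gives $|\ell_i(U-W)|\le C\int_Q|U-W|+C\int_\Sigma|U-W|$. For $\kappa>0$, put
\begin{equation}\label{eq:prior}
g_i=g^0+\kappa g_i^J+\kappa^2\omega_i,\qquad\nu_i=\nu^0+\kappa\nu_i^J-\kappa^2h_i .
\end{equation}
For small $\kappa$, these functions are uniformly bounded and bounded away from zero. Let $f_i$ be the extension from Lemma~\ref{lem:priors}(a), and write $f_{-i}=\prod_{j\ne i}f_j$. We leave the $f_i$ unnormalized, which only multiplies revenue by a positive constant. Constants below do not depend on $\kappa$, the parameters, or the auction.

Write $U_i$ for $U_i(\cdot\mid\theta_{-i})$. By Lemma~\ref{lem:priors}, every auction satisfies
\begin{equation}\label{eq:revenue}
\Rev(x)=\bar R-D+\sum_i\int\Bigl[-\int_ZU_i-\kappa J_i(U_i)+\kappa^2\ell_i(U_i)\Bigr]f_{-i}\,d\theta_{-i},
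\end{equation}
where $\bar R=\int\sum_k\max_j\psi(\theta_{jk})f$ does not depend on $x$, and
\[
D=\int\sum_k\Bigl[\max_j\psi(\theta_{jk})-\sum_j\psi(\theta_{jk})x_{jk}\Bigr]f\ \ge0 .
\]
In particular, $\Rev(x^\lambda)=\bar R+\kappa^2\Val(\lambda)$ for every plan.

Averaging each $\lambda_i$ over products of cells, with the weights $g_j$, preserves \eqref{eq:supply} and $\Val$. Plans that are constant on products of cells form a polytope. So \eqref{eq:LP} attains its maximum $\Val^*$, and $0\le\Val^*\le C$.

\emph{Step 2: An upper bound.} Put $\mathcal J=\sum_i\int J_i(U_i)f_{-i}\ge0$. We claim that
\begin{equation}\label{eq:bound}
\sum_i\int\ell_i(U_i)f_{-i}\le\Val^*+C(D+\mathcal J).
\end{equation}

First let $\theta_{-i}\notin Q^{n-1}$, and let $k$ be the first good that a rival values above $r$. If $W=\sum_\gamma s_\gamma W_{i\gamma}$ is the function that Lemma~\ref{lem:penalty} assigns to $U_i$, then (F2) gives
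\begin{equation}\label{eq:blocked}
\sum_\gamma s_\gamma\le C\int_Q\partial_kW\le C\Bigl(\int_Q\partial_kU_i+J_i(U_i)\Bigr).
\end{equation}
Hence $\ell_i(U_i)$ obeys a bound of the same form. For $\theta_i\in Q$, the $k$-th bracket in $D$ is at least $x_{ik}/4$, and $f_i$ is bounded below. These profiles therefore contribute at most $C(D+\mathcal J)$ to \eqref{eq:bound}.

Next consider $\theta_{-i}\in Q^{n-1}$. For each product $\beta$ of rivals' cells, let $U_{i\beta}\in\U$ be the $f_{-i}$-weighted average of $U_i$ over $\beta$. The weight of $\beta$ is bounded below, so $J_i(U_{i\beta})\le C\mathcal J$. Let $\lambda_i$ equal, on $\beta$, the coefficient vector that Lemma~\ref{lem:penalty} assigns to $U_{i\beta}$. Average the inequality $\sum_ix_i\le\one$ with weight $f$ over a product of $n$ cells. By the gradient estimate in Lemma~\ref{lem:penalty}, the left side of \eqref{eq:supply} is at most $(1+C\mathcal J)\one$ on that product. So $\lambda/(1+C\mathcal J)$ is a plan. These profiles thus contribute at most $(1+C\mathcal J)\Val^*+C\mathcal J$, and \eqref{eq:bound} follows.

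\emph{Step 3: The optimal auctions.} By \eqref{eq:revenue} and \eqref{eq:bound},
\[
\Rev(x)\le\bar R+\kappa^2\Val^*-(1-C\kappa^2)D-(\kappa-C\kappa^2)\mathcal J .
\]
Fix $\kappa$ so small that both coefficients are positive. Then $x^\lambda$ is optimal whenever $\lambda$ solves \eqref{eq:LP}, and every optimal auction $x$ has $D=\mathcal J=0$.

Since $\mathcal J=0$, for almost every $\theta_{-i}$ we have $U_i=\sum_\gamma\lambda_{i\gamma}(\theta_{-i})W_{i\gamma}$ on $Q$ with $\lambda_i\ge0$. The coefficients are unique and measurable by (F3), and their restrictions to $Q^{n-1}$ form a plan. Since $D=0$, they vanish outside $Q^{n-1}$ by \eqref{eq:blocked}. Also, almost everywhere on $\{\theta_{ik}>r\}$, $x_{ik}$ equals $1$ if $i$ has the highest value for good $k$ and $0$ otherwise. This determines $U_i$ from its restriction to $Q$. Hence $x=x^\lambda$, and $\lambda$ solves \eqref{eq:LP}.

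With identical frames and values, take $\alpha_i=0$, $v_i=v_i^0$, and the same $J_i$ and $h_i$ for all bidders. Then $f_1=\cdots=f_n$.

\emph{Step 4: Uniqueness.} Put $w_j(P)=\int_Pg_j$. The polytope of plans that are constant on products of cells does not depend on the parameters. On this polytope, the coefficient of $\lambda_{i\gamma}(\beta)$ in $\Val$ is $v_{i\gamma}\prod_{j\ne i}w_j(\beta_j)$. These monomials are distinct. So the difference in value between two distinct vertices is a non-zero polynomial in $(w,v)$. Now $w_j(P)$ equals a constant plus $\kappa^2\alpha_{jP}$. We can therefore choose $(\alpha,v)$ arbitrarily close to $(0,v^0)$ so that none of these finitely many polynomials vanishes. The polytope then has a unique optimal point $\lambda^*$.

Let $\lambda$ be any solution of \eqref{eq:LP}. For every bidder $j$ and cell $P\in\Pc_j$, independently draw a point of $P$ with density proportional to $g_j$. Evaluating $\lambda$ at these points almost surely gives an element of the polytope, whose expected value is $\Val^*$. This element must equal $\lambda^*$ almost surely. Hence $\lambda=\lambda^*$ almost everywhere.
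\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
In this proof, $C$ depends only on $m$ and $n$. The parameters $\delta$, $\tau$, $K$, and $\xi$ are chosen in this order.

\emph{Step 1: Smoothing.} Let $x^\eta(\theta)=\E\,x((1-\eta)\theta+\eta\zeta)$, where $\zeta$ is uniform on $T^n$. This is a continuous auction, and $x^\eta\to x$ almost everywhere by Lebesgue's differentiation theorem. Fix $\delta>0$ small relative to $\varepsilon$. After replacing $x$ by $(1-3\delta)x^\eta$, which preserves anonymity, we may assume that $x$ is continuous and $\sum_ix_i\le(1-3\delta)\one$. It suffices to achieve $\|x^\lambda-x\|_1\le C\delta$.

Choose $\rho$ and $r$ so that $T\setminus B$ has volume at most $\delta$. Choose finite sets $\mathcal N_j$ in the interior of $B$, and let $q_j(\theta_j)$ be a point of $\mathcal N_j$ nearest to $\pi(\theta_j)$. If $\rho$ is small and the nets are fine, uniform continuity gives
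\begin{equation}\label{eq:net}
\|x_i(\pi(\theta_i),q_{-i}(\theta_{-i}))-x_i(\theta)\|_\infty\le\delta/n\qquad\text{on }Q^n .
\end{equation}
We may take all coordinates of all points of all nets to be linearly independent over $\mathbb Q$. In the anonymous case, we instead use one such net for all bidders.

\emph{Step 2: Encoding the reports.} Define $S_j\in\U_B$, with the appropriate additive constant, by
\[
S_j(\theta_j)=\frac\delta n\max_{q\in\mathcal N_j}\Bigl(q\cdot\pi(\theta_j)-\tfrac12\|q\|^2\Bigr)+\text{const}.
\]
Almost everywhere, $\partial_kS_j(\theta_j)=\frac\delta n\,q_{jk}(\theta_j)\,1[\theta_{jk}>\rho]$. The remaining supply
\[
a_i(\theta_{-i})=\one-\sum_{j\ne i}\nabla S_j(\theta_j)
\]
takes values in a finite set $\mathcal A_i\subset[1-\delta,1]^m$. By linear independence, its value reveals whether $\theta_{-i}\in B^{n-1}$. If so, it also reveals $q_{-i}$, up to order in the anonymous case. For $a\in\mathcal A_i$ that reveals $q_{-i}$ in this way, put
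\[
Y_{ia}(\theta_i)=U_i(\pi(\theta_i)\mid q_{-i})-U_i(\rho\one\mid q_{-i})+S_i(\theta_i),
\]
where $U_i$ belongs to $x$. For all other $a\in\mathcal A_i$, put $Y_{ia}=S_i$. Then $\nabla S_i\le\nabla Y_{ia}\le(1-2\delta)\one\le a-\delta\one$. Writing $a_i$ for $a_i(\theta_{-i})$, we obtain from \eqref{eq:net}
\begin{equation}\label{eq:Y}
\sum_i\nabla Y_{ia_i}(\theta_i)\le\one\ \text{ on }Q^n,\qquad\|\nabla Y_{ia_i}(\theta_i)-x_i(\theta)\|_\infty\le2\delta\ \text{ on }B^n .
\end{equation}

\emph{Step 3: Frames and values.} For $0<\tau<r-\rho$, define two neighborhoods of the top corner of $Q$:
\[
E=\{\theta\in Q:\one\cdot(r\one-\theta)\le\tau\},\qquad E_0=\{\theta\in Q:\one\cdot(r\one-\theta)<\delta\tau\}.
\]
Let $\Gamma_i=\mathcal A_i\cup\{0\}\subset\R^m$ and $V_{i0}=S_i$. For $a\in\mathcal A_i$, let
\[
V_{ia}(\theta_i)=\max\{Y_{ia}(\theta_i),\ a\cdot\pi(\theta_i)-p\},
\]
where $p$ makes the second term exceed the first by $\delta\tau$ at $r\one$. On $B$, the second term minus the first has partial derivatives in $[\delta,1]$. So the first term is the larger one outside $E$, and the second is the larger one on $E_0$. Thus $V_{i\gamma}\in\U_B$, and for all $\gamma\in\Gamma_i$ and $a\in\mathcal A_i$,
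\begin{equation}\label{eq:V}
\nabla V_{i\gamma}\ge\nabla S_i\ \text{ on }Q,\qquad\nabla V_{i\gamma}\ge\gamma\ \text{ on }E_0,\qquad\nabla V_{ia}\le a\ \text{ on }Q .
\end{equation}

Let $\mu$ be the probability measure on $Q$ with density proportional to $g^0$. From now on, $\E$ refers to independent types with law $\mu$. Let $0<\xi<\mu(E_0)/2$. By Lemma~\ref{lem:frames} and the convergence of gradients, there are frames $(W_{i\gamma})_{\gamma\in\Gamma_i}$ and a set $G\subseteq Q$ with $\mu(G)\ge1-\xi$ on which $\|\nabla W_{i\gamma}-\nabla V_{i\gamma}\|_\infty\le\xi$ for all $i$ and $\gamma$. For $K\ge4m$, define
\[
v^0_{i\gamma}=K+\Phi(\gamma),\qquad\Phi(\gamma)=-\sum_k(2-\gamma_k)^2 .
\]
In the anonymous case, none of these objects needs to depend on $i$. After rescaling by a positive constant, the objective of \eqref{eq:LP} is $\Val(\lambda)=\sum_i\E[v_i^0\cdot\lambda_i]$. We compare it with $\bar V=\sum_i\E[K+\Phi(a_i)]$.

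\emph{Step 4: A good plan.} Let $\lambda_i=0$ if some rival's type is outside $G$. Otherwise put weight $(1+n\xi)^{-1}$ on a single index: on $0$ if some rival's type is in $E$, and on $a_i$ if none is.

We check \eqref{eq:supply}. If some type is outside $G$, at most one bidder receives anything. If all types are in $G$, the factor $(1+n\xi)^{-1}$ absorbs the difference between $W$ and $V$, so it suffices to check the $V_{i\gamma}$ at full weight. If no type is in $E$, use \eqref{eq:Y}. If only $\theta_i$ is in $E$, bidder $i$ receives at most $a_i$ and each rival $j$ receives $\nabla S_j$. If several types are in $E$, each bidder $j$ receives $\nabla S_j$. So this is a plan, and
\begin{equation}\label{eq:lower}
\max\Val\ge\bar V-C\mu(E)-CK\xi .
\end{equation}

\emph{Step 5: All good plans are close to it.} Let $\lambda$ be any plan. Put $z_i=1-\sum_\gamma\lambda_{i\gamma}\ge0$ and $\bar z=\sum_i\E z_i$. For almost all $\theta_i\in E_0\cap G$ and $\theta_{-i}\in G^{n-1}$, \eqref{eq:supply} and \eqref{eq:V} give
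\[
\sum_\gamma\lambda_{i\gamma}\gamma\le\one-\sum_{j\ne i}(1-z_j)\nabla S_j+n\xi\one\le a_i+\Bigl(\sum_{j\ne i}z_j+n\xi\Bigr)\one .
\]
Average over $\theta_i\in E_0\cap G$, a set of probability at least $\mu(E_0)/2$. This yields a function $e_i(\theta_{-i})\ge0$, which we set equal to $1$ outside $G^{n-1}$, with
\[
\sum_\gamma\lambda_{i\gamma}(\gamma-a_i)\le e_i\one,\qquad\E e_i\le C\xi+C\bar z/\mu(E_0).
\]
Expanding the quadratic $\Phi$ around $a_i$ gives
\[
v_i^0\cdot\lambda_i=(1-z_i)(K+\Phi(a_i))+\nabla\Phi(a_i)\cdot\sum_\gamma\lambda_{i\gamma}(\gamma-a_i)-\sum_\gamma\lambda_{i\gamma}\|\gamma-a_i\|^2 .
\]
Since $\nabla\Phi(a_i)\in[2,4]^m$ and $\Phi(a_i)\ge-4m$, we obtain
\[
\Val(\lambda)\le\bar V-\Bigl(K-\frac{C}{\mu(E_0)}\Bigr)\bar z+C\xi-\sum_i\E\sum_\gamma\lambda_{i\gamma}\|\gamma-a_i\|^2 .
\]
Choose $K$ so that the expression in parentheses is at least $1$. Let $\Delta\in(0,1]$ be a lower bound on the distances between distinct points of each $\Gamma_i$. It does not depend on $\tau$, $K$, or $\xi$. If $\Val(\lambda)\ge\max\Val-\xi$, then the last display and \eqref{eq:lower} give
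\[
\Delta^2\sum_i\E[1-\lambda_{ia_i}]\le C\mu(E)+CK\xi .
\]
The right side is as small as we wish if we first take $\tau$ small, which fixes $K$, and then take $\xi$ small.

When all types lie in $(B\cap G)\setminus E$, \eqref{eq:Y} gives $\|x_i^\lambda-x_i\|_\infty\le2\delta+\xi+2(1-\lambda_{ia_i})$. Lebesgue measure on $Q$ is bounded by a multiple of $\mu$ that depends only on $m$, $\rho$, and $r$. Hence $\|x^\lambda-x\|_1\le C\delta$ for suitable $\tau$ and $\xi$.
\end{proof}

\end{document}
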